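# A short proof of the tight 2k bound for any-order interval selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Karavasilis proved that online interval selection with revoking and $k$ interval lengths has optimal competitive ratio $2k$, both for deterministic and for memoryless randomized algorithms. We give a short, self-contained proof. For the upper bound, the ends of the intervals that the greedy algorithm ever accepts pierce the whole input, so no charging scheme is needed. For the lower bound, the adversary offers two overlapping pairs of each length. An addendum shows that the memoryless lower bound holds even if no interval may be repeated, which answers a question from their paper.

## 1. The theorem and its known proof

Finitely many intervals $[s,f)$ arrive in an arbitrary order. An online algorithm *holds* a set of pairwise disjoint intervals, initially empty. It either rejects an arriving interval, or accepts it and discards the held intervals that meet it. Rejections and discards are final. Let ALG be the number of intervals held at the end, and let OPT be the largest number of pairwise disjoint input intervals.

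A randomized algorithm is *memoryless* if, while holding the set $S$, it accepts an arriving interval $I$ with a probability $F(I,S)$, using fresh randomness. As in [1, Definition 3.1], an interval is identified with its pair of endpoints.

The algorithm **Greedy** of [1] accepts $I$ exactly when $I$ meets no held interval or is properly contained in a held interval. It is deterministic and memoryless, and it does not need to know the number of lengths.

**Theorem 1** (Borodin and Karavasilis [1, Theorems 3.2, 3.5 and 3.6]). *Let $k,m\ge1$ be integers and let $0<\varepsilon<1$. Consider inputs with at most $k$ distinct lengths.*

* **(a)** *Greedy satisfies $\mathrm{OPT}\le 2k\cdot\mathrm{ALG}$ on every input.*
* **(b)** *For every deterministic algorithm there is an input with $\mathrm{OPT}\ge 2km$ and $\mathrm{ALG}\le m$.*
* **(c)** *For every memoryless randomized algorithm there is a fixed input with $\mathrm{OPT}\ge 2km$ and $\Pr[\mathrm{ALG}\le m]\ge1-\varepsilon$.*

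Since $\mathrm{ALG}\le\mathrm{OPT}$ always, (c) also gives $\mathbb E[\mathrm{ALG}]\le(\frac1{2k}+\varepsilon)\mathrm{OPT}$. Since $m$ is arbitrary, the ratio $2k$ is optimal in both classes even if an additive constant is allowed.

### Previous work

Garay et al. [2] had shown that the deterministic ratio is $\Theta(\log n)$ on a line with $n$ vertices. Randomized algorithms with memory can achieve constant ratios: Adler and Azar [3] obtained 16, and Emek, Halldórsson and Rosén [4] obtained 6.

The simplest proof of Theorem 1 that I know of is the original one. Later work builds on its charging scheme [5] or quotes the result [6, 7].

### What is new

**Upper bound.** The proof in [1] normalizes an optimal solution and maintains a changing map from it to the held intervals. It distinguishes four arrival cases and bounds direct and transferred charges in two propositions. We instead exhibit at most $2k\cdot\mathrm{ALG}$ points that pierce every input interval. No optimal solution is chosen and no charges are kept. We retain the replacement chains of [1]. Bounding a disjoint family by a piercing set is a classical device.

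**Deterministic lower bound.** Like [1], we gain two optimal intervals per length and then recurse inside the held interval, in the style of the call-control lower bound of [2]. At each level, [1] grows a chain of variable length. It treats separately the algorithms that stop replacing, that never stop, and that decline the first intervals. We replace this with four explicit intervals, one symmetry and one dichotomy. The argument never needs the algorithm to accept anything.

**Memoryless lower bound.** The idea of repeating each interval is from [1], where it is sketched as a modification of the construction. We make it a direct reduction from (c) to (b) that uses no geometry.

Sections 2–4 are the entire proof of Theorem 1 and use no outside result. Section 5 is a new strengthening, which that proof does not need.

## 2. Proof of (a): mark the ends

Let $\eta>0$ be the least distance between two distinct endpoints in the input. For every interval $[s,f)$ that Greedy ever accepts, mark the points $s$ and $f-\eta$.

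*Every input interval contains a mark.* An accepted interval contains its own marks. A rejected interval $[a,b)$ meets some accepted interval $[s,f)$ without being properly contained in it. Hence $a\le s<b$ or $a<f\le b$, so $[a,b)$ contains $s$ or $f-\eta$.

*There are at most $2k\cdot\mathrm{ALG}$ marks.* Greedy discards an interval only to replace it, and it alone, by a proper subinterval. So the accepted intervals form ALG strictly nested chains, one ending in each interval held at the end. Lengths strictly decrease along a chain, so each chain has at most $k$ members.

Disjoint intervals contain different marks. Therefore $\mathrm{OPT}\le2k\cdot\mathrm{ALG}$. ∎

## 3. Proof of (b): two pairs per length

Say that the algorithm is *pinned* on an interval $W$ if every held interval contains $W$. A pinned algorithm holds at most one interval.

**Lemma.** *Suppose the algorithm is pinned on $W$. By offering four subintervals of $W$ of length $|W|/3$, the adversary can pin it on an interval $W'\subset W$ of length $|W|/12$, in such a way that two of the four offers are disjoint and lie in $W\setminus W'$.*

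*Proof.* Choose coordinates with $W=[-6,6)$.

```
   -6  -5  -4  -3  -2  -1   0   1   2   3
A               [---------------)
B                       [---------------)
C       [---------------)
D   [---------------)
```

Offer $A=[-3,1)$ and $B=[-1,3)$. They meet, so one of them is now not held. By the mirror symmetry $[s,f)\mapsto[-f,-s)$, we may assume that $B$ is not held.

Now offer $C=[-5,-1)$ and $D=[-6,-2)$. Afterwards every held interval is $A$, $C$, $D$ or a superset of $W$. All of these contain the point $-3$, so at most one is held.

* If $D$ is held, the algorithm is pinned on $W'=[-6,-5)$. Take the offers $B$ and $C$.
* Otherwise it is pinned on $W'=[-2,-1)$, which lies in $A$, $C$ and $W$. Take the offers $B$ and $D$. ∎

Initially the algorithm holds nothing, so it is pinned on $W_0=[0,1)$. Apply the lemma $k$ times, obtaining $W_0\supset W_1\supset\dots\supset W_k$. This uses $k$ lengths. Each of the $k$ disjoint sets $W_{i-1}\setminus W_i$ contains two disjoint offers, so $\mathrm{OPT}\ge2k$. The algorithm ends pinned, so $\mathrm{ALG}\le1$.

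For general $m$, do this in $m$ disjoint unit windows in turn, each time considering only the held intervals in the current window. All windows use the same $k$ lengths. Each contributes at least $2k$ to OPT and at most 1 to ALG. ∎

## 4. Proof of (c): repeat each offer

Let $R$ be a memoryless algorithm with acceptance probabilities $F$. Apply (b) to the deterministic algorithm that accepts exactly when $F(I,S)>0$. Let $I_1,\dots,I_n$ be the resulting input, and let $\emptyset=S_0,S_1,\dots,S_n$ be the successive held sets. Then $\mathrm{OPT}\ge2km$ and $|S_n|\le m$.

Give $R$ the same input with each $I_t$ repeated $r$ times in a row. This changes neither OPT nor the lengths. Put $p_t=F(I_t,S_{t-1})$, and suppose that $R$ holds $S_{t-1}$ just before the copies of $I_t$.

* If $p_t=0$, then $R$ rejects every copy and still holds $S_{t-1}=S_t$.
* If $p_t>0$, then, except with probability $(1-p_t)^r$, it accepts a copy and moves to $S_t$. Further copies cannot change this set, because $I_t\in S_t$.

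Thus $R$ ends with $S_n$, except with probability at most $\sum_{t:\,p_t>0}(1-p_t)^r$. This is at most $\varepsilon$ for large $r$. ∎

This completes the proof of Theorem 1.

**Variants.** The two variants mentioned in [1] follow from the same proof.

* *Nesting depth.* Section 2 uses only that a strictly nested chain has at most $k$ members, and the lower-bound inputs have this property. So the optimal ratio for nesting depth at most $d$ is $2(d+1)$.
* *Closed intervals.* In (a), mark $s$ and $f$. In (b) and (c), scale the construction to integer endpoints and replace $[s,f)$ by $[s,f-\frac12]$. This preserves all conflicts and the number of lengths.

## 5. Addendum: repeated intervals are unnecessary

Borodin and Karavasilis [1, Section 6] ask whether memoryless randomized algorithms become more powerful when the adversary may present only one copy of each interval. They do not.

**Theorem 2.** *The input in Theorem 1(c) can be chosen to consist of pairwise distinct intervals.*

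We replace the copies by slightly shifted intervals. The function $F$ may depend arbitrarily on the shifts, so we first make it homogeneous, in the manner of Yao [9]. We use Ramsey's theorem [8]: *if the $N$-element sets of positive integers are coloured with finitely many colours, then there is an infinite set whose $N$-element subsets all have the same colour.*

*Proof.* The adversary of Section 3 offers $n=4km$ distinct intervals. Its strategy has finitely many branches, so its offers come from a finite set $\{J_1,\dots,J_N\}$ that does not depend on the algorithm. Scale these intervals to have integer endpoints. For $J_i=[s,f)$ and an integer $x\ge1$, put

$$J_i(x)=\Big[\,s+\tfrac1{x+2},\ \ f-\tfrac12+\tfrac1{x+2}\,\Big).$$

These intervals are pairwise distinct and have $k$ lengths. Each $J_i(x)$ lies in $J_i$ and contains every point of $J_i\cap(\mathbb Z+\frac12)$. Hence $J_i(x)$ meets $J_j(y)$ exactly when $J_i$ meets $J_j$.

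Let $R$ be memoryless with acceptance probabilities $F$. Put $\delta=\varepsilon/n$ and choose $r$ with $(1-\delta)^r\le\delta$. Colour each set $\{x_1<\dots<x_N\}$ by the collection of all pairs $(i,T)$ such that $T\subseteq\{1,\dots,N\}\setminus\{i\}$ indexes pairwise disjoint intervals and

$$F\big(J_i(x_i),\ \{J_j(x_j):j\in T\}\big)\ge\delta .$$

There are finitely many colours. By Ramsey's theorem, there are $rN$ integers whose $N$-element subsets all have one colour $\chi$. Split them into consecutive blocks $X_1<\dots<X_N$ of size $r$. Call the intervals $J_i(x)$ with $x\in X_i$ the *versions* of $J_i$.

Let $Q$ be the deterministic algorithm that, while holding $\{J_j:j\in T\}$, accepts $J_i$ exactly when $(i,T)\in\chi$. Run the adversary against $Q$. In the resulting input, replace each interval that $Q$ accepts by all $r$ of its versions, and each interval that $Q$ rejects by a single version. The new input has no repeated interval, and $\mathrm{OPT}\ge2km$.

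Say that $R$ is *in step* if its held set consists of one version of each interval held by $Q$. This is true initially. Suppose it is true when $Q$ is offered $J_i$. Since offers are distinct, $Q$ does not hold $J_i$. So the parameters of the versions held by $R$, together with the parameter of any version of $J_i$, extend to a choice of one integer from each block. That choice has colour $\chi$, which gives the following.

* If $Q$ rejects $J_i$, then $R$ accepts the single version offered with probability less than $\delta$.
* If $Q$ accepts $J_i$, then $R$ accepts each successive version with probability at least $\delta$, until it first accepts one. It therefore rejects them all with probability at most $(1-\delta)^r\le\delta$. The first acceptance discards exactly the versions of the intervals that $Q$ discards. Later acceptances only exchange one version of $J_i$ for another.

In either case $R$ is in step afterwards, except with probability at most $\delta$. So with probability at least $1-n\delta=1-\varepsilon$, it ends in step and holds at most $m$ intervals. ∎
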